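\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\G}{\textnormal{(G)}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\cre}{cr}
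\DeclareMathOperator{\BC}{Bar}

\begin{document}

\title{Ganea's exact sequence in an arbitrary semi-abelian category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deval, Hartl and Van der Linden proved Ganea's six-term exact sequence in
algebraically coherent semi-abelian categories with enough projectives, with
their bilinear product as the Ganea term. We remove algebraic coherence: we
construct a universal Ganea term, an explicit quotient of the cosmash
product, and prolong the resulting sequence to a ten-term sequence of
Eckmann--Hilton type. We also give a Ganea term for homology relative to the
nilpotent objects of any class.

The bilinear product is a natural Ganea term if and only if
\([K,X,X]=[[K,X],X]\) for every normal subobject \(K\) of every object \(X\).
This condition is strictly weaker than algebraic coherence. The two are
equivalent, however, for categories of nilpotent objects and for categories
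of algebras over an operad.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a central extension of groups
\begin{equation}\label{ext}
  0\longrightarrow K\xrightarrow{\ k\ }B\xrightarrow{\ f\ }A\longrightarrow 0
\end{equation}
and a free presentation \(B=P/R\). If we lift an element of \(K\) and an
element of \(B\) to \(P\), then the commutator of the lifts determines a class
in \(\HH_2B=(R\cap[P,P])/[R,P]\). Ganea's theorem~\cite{Ganea,EHS} says two
things about these classes: they generate the kernel of
\(\HH_2B\to\HH_2A\), and they depend bilinearly on the two elements. The first
assertion follows from the Hopf formula. The second uses the commutator
identities of group theory, and may fail for other algebraic structures. In a
loop, for instance, an element of \(K\) may also be combined with two elements
of \(B\) by means of an associator.

In this article we separate the two assertions. We show that the first holds
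in every semi-abelian category with enough projectives, and we determine
exactly when the second does.

\subsection*{The algebraically coherent case}
The five-term exact homology sequence was extended to semi-abelian categories
by Everaert and Van der Linden~\cite{EV1}. Deval, Hartl and Van der
Linden~\cite{DHV} introduced the \emph{bilinear product} \(X\otimes Y\), which
is the cosmash product computed in the two-nilpotent core. They proved
\cite[Theorem~8.1]{DHV} that in an \emph{algebraically coherent}~\cite{CGV}
semi-abelian category with enough projectives, a central
extension~\eqref{ext} induces an exact sequence
\begin{equation}\label{DHVseq}
  K\otimes B\to\HH_2B\to\HH_2A\to K\to\HH_1B\to\HH_1A\to 0\text{.}
\end{equation}
As they point out, their hypothesis rules out loops and algebras with
indecomposable operations of higher arity, and their theorem does not cover
the more general extensions for which Lue~\cite{Lue} constructed a Ganea map
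in the case of groups. They also announce a continuation of~\eqref{DHVseq} to
third homology, again under algebraic coherence. We take up these three
points.

\subsection*{The Ganea term in general}
Let \(X\diamond Y\) be the kernel of \(X+Y\to X\times Y\), and put
\[
  X\boxtimes Y=\frac{X\diamond Y}{[X\diamond Y,\,X+Y]}\text{.}
\]
With \(K\boxtimes B\) in the place of \(K\otimes B\), the
sequence~\eqref{DHVseq} is exact without any coherence assumption, and
\(K\boxtimes B\) is universal among Ganea terms (Theorem~\ref{six}). More
generally, for an extension which is central relative to the \(c\)-nilpotent
objects, the cosmash product of \(K\) with \(c\) copies of \(B\) is a Ganea
term (Theorem~\ref{relative}).

\subsection*{The role of the bilinear product}
For loops, no exact sequence of the form~\eqref{DHVseq} exists
(Example~\ref{loops}). Our main result, Theorem~\ref{main}, says that a
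natural exact sequence~\eqref{DHVseq} exists if and only if
\[
  [K,X,X]=[[K,X],X]\qquad\text{for all normal subobjects \(K\lhd X\).}\tag{G}
\]
In that case \(K\boxtimes B=K\otimes B\), so that we recover
\cite[Theorem~8.1]{DHV}. Moreover, the Ganea term relative to the
\(c\)-nilpotent objects may then be computed in the \(2c\)-nilpotent core, and
the number \(2c\) is optimal.

Condition \G\ is a special case of the \emph{Three Subobjects Lemma}
of~\cite{CGV}. It is strictly weaker than that lemma, hence than algebraic
coherence (Example~\ref{separating}). On the other hand, it forces all
nilpotent cores to be algebraically coherent, and for algebras over an operad
it is equivalent to algebraic coherence (Theorem~\ref{coherence}). So for such
algebras, the hypothesis of \cite[Theorem~8.1]{DHV} is necessary for a natural
sequence~\eqref{DHVseq}.

\subsection*{Continuing to the left}
Eckmann and Hilton~\cite{EH} prolonged Ganea's sequence for groups to ten
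terms. Theorem~\ref{ten} does so in any semi-abelian category with enough
projectives:
\[
  \HH_4A\to\Ker(\sigma)\to\overline{\HH}_3B\to\HH_3A\to\Coker(\sigma)\to
  \HH_2B\to\HH_2A\to\cdots
\]
is exact, where \(\overline{\HH}_3B\) is a quotient of \(\HH_3B\) and the
domain of \(\sigma\) is a version of Whitehead's \(\Gamma(K)\). Under \G\ this
contains an eight-term sequence of the shape announced in~\cite{DHV}.

\subsection*{Limitations}
Our functor \(\Gamma\) is defined homologically. We give no presentation of
it, and we do not claim that it agrees with the functor announced
in~\cite{DHV}. Subsection~\ref{nonintrinsic} shows that limits and colimits
alone cannot produce \(\Coker(\sigma)\). The ten-term sequence is proved only
for homology relative to the abelian objects.

\subsection*{Structure of the text}
Section~\ref{S1} collects the tools. Section~\ref{S2} constructs the general
Ganea terms. Section~\ref{S3} characterises the categories where the bilinear
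product suffices, and Section~\ref{S4} compares them with the algebraically
coherent ones. The ten-term sequence is proved in Section~\ref{S5}.
Section~\ref{S6} treats other Birkhoff subcategories and the K\"unneth formula.

\section{Higgins commutators and commuting idempotents}\label{S1}

Throughout, \(\X\) is a semi-abelian category; we refer to~\cite{BB} for the
basic diagram lemmas. A quotient always means a regular quotient.

\subsection{Commutator calculus}
The \defn{cosmash product} \(X_1\diamond\cdots\diamond X_n\)~\cite{CJ,HV} is
the intersection of the kernels of the \(n\) endomorphisms of
\(X_1+\cdots+X_n\) which kill one summand and fix the others. For subobjects
\(K_i\leq X\), the \defn{Higgins commutator} \([K_1,\dots,K_n]\) is the image
of the canonical morphism \(K_1\diamond\cdots\diamond K_n\to X\). We use the
following rules, see \cite[Propositions~2.21 and~2.22]{HV} and~\cite{MM}.
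\begin{enumerate}[label=(C\arabic*)]
\item Commutators are symmetric, monotone and preserved by direct images.
They vanish when an entry does.
\item Removing an inner pair of brackets, or one of two equal entries,
enlarges a commutator.
\item \([K_1,\dots,K_n,L\join M]\) is the join of \([K_1,\dots,K_n,L]\),
\([K_1,\dots,K_n,M]\) and \([K_1,\dots,K_n,L,M]\).
\item \(K\leq X\) is normal if and only if \([K,X]\leq K\). We have
\([K,L]=0\) if and only if the two inclusions extend, necessarily uniquely, to
a morphism \(K\times L\to X\).
\end{enumerate}
For \(K\leq X\) we write
\[
  [K,X^n]=[K,X,\dots,X]\qquad\text{and}\qquad
  [K,{}_nX]=[\cdots[[K,X],X],\dots,X]\text{,}
\]
with \(n\) copies of \(X\) in each. Both equal \(K\) for \(n=0\) and are normal
for \(n\geq1\), and \([K,{}_nX]\leq[K,X^n]\). Put \(\gamma_{n+1}X=[X,X^n]\).
The objects with \(\gamma_{n+1}X=0\) form the \defn{\(n\)-nilpotent core}
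\(\Nil_n(\X)\). For \(n=1\) this is the abelian category \(\Ab(\X)\), with
reflector \(\ab\).

\subsection{The bilinear product}\label{bilinear}
The \defn{bilinear product} \(X\otimes Y\) is the cosmash product in
\(\Nil_2(\X)\) of the reflections of \(X\) and \(Y\). We need the following
results of \cite[2.11, 4.2, 4.12--4.15]{DHV}. The object \(X\otimes Y\) is
abelian, and it is the quotient of \(X\diamond Y\) by
\[
  N_{X,Y}=[X,Y,Y]\join[X,X,Y]=[X,Y,X+Y]\leq X+Y\text{.}
\]
The functor \(\otimes\) preserves cokernels in each variable, depends only on
the abelianisations of its arguments, and is biadditive on \(\Ab(\X)\).

\begin{lemma}\label{joins}
Let \(U\), \(V\leq Z\) and \(J\lhd Z\).
\begin{enumerate}
\item If \(\rho\colon Z\to Z'\) kills \(J\) and is monic on \(U\), then
\((J\join U)\meet\Ker(\rho)=J\).
\item If \(U\leq V\leq U\join J\), then \(V=U\join(V\meet J)\).
\item The normal closure of \(U\) is \(N=U\join[U,Z]\), and \([N,Z]=[U,Z]\).
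\item If \(N\) is the kernel of a split epimorphism \(Z\to Z'\), then
\(N\meet\gamma_{n+1}Z=[N,Z^n]\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The regular epimorphism \(U\to(J\join U)/J\), followed by the morphism
induced by \(\rho\), is monic. So the former is invertible and the latter is
monic.

(2) The subobjects \(U\join(V\meet J)\leq V\) have the same meet with \(J\) and
the same image in \(Z/J\). Apply the Short Five Lemma.

(3) By (C3) and (C2),
\([N,Z]=[U,Z]\join[[U,Z],Z]\join[U,[U,Z],Z]=[U,Z]\). Now use (C4).

(4) Write \(Z=N\join Z'\) and expand \(\gamma_{n+1}Z\) by (C3). Each term with
an entry \(N\) lies in \([N,Z^n]\), so that
\(\gamma_{n+1}Z=[N,Z^n]\join\gamma_{n+1}Z'\). Apply~(1).
\end{proof}

\subsection{Commuting idempotents}
It is convenient to handle cross-effects one object at a time. If \(T\) is
equipped with commuting idempotent endomorphisms \(e_1\), \dots, \(e_m\), then
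its \defn{cross part} is \(\cre(T)=\bigwedge_i\Ker(e_i)\). A morphism is
\defn{equivariant} if it commutes with the \(e_i\), and a subobject \(U\) is
\defn{stable} if the \(e_i\) restrict to it; then \(\cre(U)=U\meet\cre(T)\). A
finite sum or product carries the idempotents which kill one of its terms, and
so does its image under any functor. For example,
\(\cre(X_1+\cdots+X_n)=X_1\diamond\cdots\diamond X_n\). The next lemma is the
usual exactness of cross-effects, cf.\ \cite[Remark~3.6]{DHV}.

\begin{lemma}\label{exact}
On equivariant morphisms, \(\cre\) preserves kernels and regular epimorphisms.
It preserves finite joins of stable normal subobjects.
\end{lemma}
\begin{proof}
The claim on kernels is clear. For regular epimorphisms we may assume, by
induction, that there is a single idempotent \(e\). Given an equivariant short
exact sequence, the images of \(e\) form a retract of it, which is short exact.
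By the \(3\times3\)-Lemma, the kernels of \(e\) form a short exact sequence
too.

If \(J\) and \(J'\) are stable and normal, then \(\cre(J)\) is the kernel of
\(\cre(J\join J')\to\cre((J\join J')/J)\), and \(\cre(J')\) maps onto the
codomain. Hence \(\cre(J\join J')=\cre(J)\join\cre(J')\).
\end{proof}

\subsection{Cosmash products in nilpotent cores}\label{nilcosmash}
We write \(X_1\diamond_m\cdots\diamond_mX_n\) for the cosmash product in
\(\Nil_m(\X)\) of the reflections of the \(X_i\), so that
\(X\diamond_2Y=X\otimes Y\). For \(Z=X_1+\cdots+X_n\), Lemma~\ref{exact} gives
\[
  X_1\diamond_m\cdots\diamond_mX_n=\cre(Z/\gamma_{m+1}Z)
  =(X_1\diamond\cdots\diamond X_n)/\cre(\gamma_{m+1}Z)\text{.}
\]

\section{The Ganea term without algebraic coherence}\label{S2}

In this section \(\X\) has enough projectives and \(c\geq1\).

\subsection{Homology relative to a nilpotent core}\label{hopf}
Let \(VX\) be the kernel of the reflection of \(X\) into a Birkhoff
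subcategory. For a regular epimorphism \(f\) with kernel pair \((d_0,d_1)\), put
\(V_1f=d_0(\Ker(Vd_1))\). Then \(f\) is central relative to the subcategory
precisely when \(V_1f=0\). If \(p\colon P\to X\) is a projective presentation
with kernel \(R\), then
\[
  \Lambda X=VP/V_1p\qquad\text{and}\qquad
  \Ker(\Lambda X\to X)=(R\meet VP)/V_1p
\]
are functors of \(X\), through lifting of morphisms to presentations. The
latter is the second homology of \(X\) relative to the
subcategory~\cite{EV1,EV2}.

We take \(V=\gamma_{c+1}\). Lemma~\ref{joins}(4), applied to \(d_1\), shows that
\(V_1f=[K,B^c]\) for an extension~\eqref{ext}. We call the extension
\defn{\(c\)-central} if \([K,B^c]=0\); this description of relative centrality
is due to Gran, Gray and Volpe~\cite{GGV}. We write
\[
  \HH_1^cX=\frac{X}{\gamma_{c+1}X}\qquad\text{and}\qquad
  \HH_2^cX=\frac{R\meet\gamma_{c+1}P}{[R,P^c]}\text{,}
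\]
and drop \(c\) when it equals \(1\). By \cite[Theorem~5.9]{EV1}, any
extension~\eqref{ext} induces a natural exact sequence
\begin{equation}\label{five}
  \HH_2^cB\to\HH_2^cA\to K/[K,B^c]\to\HH_1^cB\to\HH_1^cA\to0\text{.}
\end{equation}

\begin{lemma}\label{omega}
There is a natural regular epimorphism
\(\omega_X\colon X^{\diamond(c+1)}\to\Lambda X\) whose composite with
\(p^{\diamond(c+1)}\) is the canonical morphism
\(P^{\diamond(c+1)}\to\gamma_{c+1}P/[R,P^c]\).
\end{lemma}
\begin{proof}
Let \(S=P_0+\cdots+P_c\) be a sum of copies of \(P\), and let \(N_i\) be the
normal closure in \(S\) of \(R\leq P_i\). The \(N_i\) are stable and their join
is the kernel of \(p+\cdots+p\). By Lemma~\ref{exact},
\(p^{\diamond(c+1)}\) is a regular epimorphism with kernel
\(\bigvee_i\cre(N_i)\). By symmetry, it suffices to show that the codiagonal
\(S\to P\) sends \(\cre(N_0)\) into \([R,P^c]\).

The split epimorphism \(R+S\to S\) determined by \(R\leq P_0\) is equivariant
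for \(e_1\), \dots, \(e_c\), and maps the normal closure \(N'\) of the summand
\(R\) onto \(N_0\). By Lemma~\ref{exact}, \(\cre(N_0)\) is contained in the image
of
\[
  N'\meet\bigwedge_{i\geq1}\Ker(e_i)\;\leq\;
  R\diamond(P_0+P_1)\diamond P_2\diamond\cdots\diamond P_c\text{.}
\]
The image in \(P\) of the right hand side is \([R,P^c]\). Thus \(\omega_X\)
exists. Naturality may be checked after composing with the epimorphism
\(p^{\diamond(c+1)}\), where it is clear.
\end{proof}

\begin{theorem}\label{relative}
In a semi-abelian category with enough projectives, any \(c\)-central
extension~\eqref{ext} induces a natural exact sequence
\[
  K\diamond B\diamond\cdots\diamond B\xrightarrow{\ \chi\ }
  \HH_2^cB\to\HH_2^cA\to K\to\HH_1^cB\to\HH_1^cA\to0\text{,}
\]
with \(c\) copies of \(B\), where
\(\chi=\omega_B\circ(k\diamond1_B\diamond\cdots\diamond1_B)\).
\end{theorem}
\begin{proof}
As in~\cite{EHS,DHV}, choose a presentation \(p\colon P\to B\) with kernel \(R\)
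and put \(L=\Ker(f\circ p)\). Since \(p[L,P^c]=[K,B^c]=0\), we have
\([L,P^c]\leq R\meet\gamma_{c+1}P\). Hence the kernel of
\[
  \HH_2^cf\colon\frac{R\meet\gamma_{c+1}P}{[R,P^c]}\longrightarrow
  \frac{L\meet\gamma_{c+1}P}{[L,P^c]}
\]
is \([L,P^c]/[R,P^c]\). By Lemma~\ref{omega}, the composite of \(\chi\) with the
regular epimorphism
\(L\diamond P\diamond\cdots\diamond P\to K\diamond B\diamond\cdots\diamond B\)
is the canonical morphism
\begin{equation}\label{lifted}
  L\diamond P\diamond\cdots\diamond P\longrightarrow\gamma_{c+1}P/[R,P^c]\text{,}
\end{equation}
whose image is that same subobject. The rest is~\eqref{five}.
\end{proof}

\subsection{The central cosmash product}
For the rest of this section, \(c=1\). The \defn{central cosmash product} of
\(X\) and \(Y\) is
\[
  X\boxtimes Y=(X\diamond Y)/[X\diamond Y,X+Y]\text{.}
\]
It is the kernel of a central extension of \(X\times Y\), hence abelian. By
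(C2) there is a natural regular epimorphism \(X\boxtimes Y\to X\otimes Y\).

Suppose that the images of \(x\colon X\to Z\) and \(y\colon Y\to Z\) have trivial
commutator. Then \(\omega_Z\circ(x\diamond y)\) lands in \(\HH_2Z\), and we claim
that it induces a morphism
\[
  \chi_{x,y}\colon X\boxtimes Y\to\HH_2Z\text{.}
\]
Indeed, let \(X'\) and \(Y'\) be the pullbacks of \(x\) and \(y\) along a
presentation \(P\to Z\) with kernel \(R\). The morphism \(X'+Y'\to P\) sends
\(X'\diamond Y'\) into \(R\), hence \([X'\diamond Y',X'+Y']\) into \([R,P]\).
Since this commutator maps onto \([X\diamond Y,X+Y]\), the claim follows.

Write \(\kappa\) for the morphism \(\chi_{x,y}\) associated with the two
injections into \(X\times Y\), and put
\(\HH_2(X|Y)=\cre(\HH_2(X\times Y))\). For groups, the next result is Schur's
formula, cf.~\cite{Wiegold}.

\begin{proposition}\label{kunneth}
The morphism \(\kappa\) is an isomorphism \(X\boxtimes Y\cong\HH_2(X|Y)\).
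Hence, naturally in \(X\) and \(Y\),
\[
  \HH_2(X\times Y)\cong\HH_2X\oplus\HH_2Y\oplus(X\boxtimes Y)\text{.}
\]
\end{proposition}
\begin{proof}
Presentations \(p\colon P\to X\) and \(q\colon Q\to Y\) give an equivariant
presentation \(P+Q\to X\times Y\), say with kernel \(R\). The composite of
\(P\diamond Q\to X\boxtimes Y\) with \(\kappa\) is induced by the inclusion
\(P\diamond Q\leq\gamma_2(P+Q)\). As \(P\diamond Q=\cre(\gamma_2(P+Q))\),
Lemma~\ref{exact} shows that the image of \(\kappa\) is
\(\cre(\Lambda(X\times Y))\). This image lies in \(\HH_2(X\times Y)\), so it
equals \(\HH_2(X|Y)\).

Next, \(p+q\) sends \(R\) into \(X\diamond Y\) and \([R,P+Q]\) into
\([X\diamond Y,X+Y]\). It thus induces a morphism
\(\HH_2(X\times Y)\to X\boxtimes Y\), which is a retraction of \(\kappa\). The
displayed formula is the splitting of the abelian object \(\HH_2(X\times Y)\) by
its two idempotents.
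\end{proof}

For a central extension~\eqref{ext}, let \(\mu\colon K\times B\to B\) be the
morphism extending \(k\) and \(1_B\). From now on we also write \(\chi\) for
\(\chi_{k,1_B}\). Naturality of \(\omega\) gives
\begin{equation}\label{pontryagin}
  \chi=\HH_2\mu\circ\kappa\text{.}
\end{equation}

\begin{theorem}\label{six}
In a semi-abelian category with enough projectives, any central
extension~\eqref{ext} induces a natural exact sequence
\[
  K\boxtimes B\xrightarrow{\ \chi\ }\HH_2B\to\HH_2A\to K\to\HH_1B\to\HH_1A\to0\text{.}
\]
Moreover, let \(F\colon\Ab(\X)\times\X\to\X\) be a functor with \(F(-,0)=0\), and
let \(\theta_f\colon F(K,B)\to\HH_2B\) be natural in the central extension, with
\(\HH_2f\circ\theta_f=0\). Then there is a unique natural transformation
\(\varphi\colon F\Rightarrow\boxtimes\) such that \(\theta=\chi\circ\varphi\).
\end{theorem}
\begin{proof}
Exactness follows from Theorem~\ref{relative}. For \(K\) abelian and any \(Y\),
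the projection \(\pi_Y\colon K\times Y\to Y\) is a central extension, with
section \(i_Y\). The morphism \(\theta_{\pi_Y}\circ F(1,i_Y)\) is killed by
\(\HH_2\pi_Y\) by assumption. Its composite with \(\HH_2\pi_K\) is
\(\theta_{K\to0}\circ F(1,0)=0\). By Proposition~\ref{kunneth}, it equals
\(\kappa\circ\varphi_{K,Y}\) for a unique \(\varphi_{K,Y}\), which is natural.

Since \((1_K,\mu,f)\) is a morphism of extensions from \(\pi_B\) to \(f\),
\[
  \chi\circ\varphi_{K,B}=\HH_2\mu\circ\theta_{\pi_B}\circ F(1,i_B)
  =\theta_f\circ F(1,\mu\circ i_B)=\theta_f\text{.}
\]
Uniqueness holds because, for the extension \(\pi_Y\), the composite
\(\chi\circ(1\boxtimes i_Y)\) is the monomorphism \(\kappa\).
\end{proof}

\begin{example}
Consider vector spaces with one \(n\)-linear operation, \(n\geq2\), subject to no
identities. Let \(M\) be the direct sum of the \(2^n-2\) tensor products of
length \(n\) in \(X\) and \(Y\) in which both occur. The operation induces a
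surjection \(M\to X\boxtimes Y\). It is injective, because \(X\oplus Y\oplus M\)
with its evident operation is a central extension of \(X\times Y\). So
\(X\boxtimes Y=M\) depends on more than the abelianisations of \(X\) and \(Y\).
\end{example}

\section{When is the bilinear product a Ganea term?}\label{S3}

\begin{example}[Loops]\label{loops}
Let \(\phi\colon\Z/3\times\Z/3\to\Z\) take the value \(1\) at \((1,2)\) and
\(0\) elsewhere. The product
\[
  (m,x)(n,y)=(m+n+\phi(x,y),\,x+y)
\]
makes \(E=\Z\times\Z/3\) a non-commutative loop, which is a central extension of
\(\Z/3\) by \(\Z\). By~\eqref{five}, the image of \(\HH_2(\Z/3)\to\Z\) is
\([E,E]\neq0\). Hence \(\HH_2(\Z/3)\), computed in loops, is infinite. However,
\(\Z/3\otimes\Z/3=\Z/3\) by \cite[5.2]{DHV}. So for \(K=B=\Z/3\) and \(A=0\) there
is no exact sequence~\eqref{DHVseq}, natural or not.
\end{example}

Recall that \(\X\) satisfies \defn{condition \G} if \([K,X,X]=[[K,X],X]\)
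whenever \(K\lhd X\).

\begin{theorem}\label{main}
For a semi-abelian category \(\X\) with enough projectives, the following are
equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item there are morphisms \(K\otimes B\to\HH_2B\), natural in the central
extension~\eqref{ext}, which make~\eqref{DHVseq} exact;
\item \(\X\) satisfies \G;
\item \([K,X^n]=[K,{}_nX]\) for all subobjects \(K\leq X\) and all \(n\);
\item \(K\boxtimes Y\to K\otimes Y\) is an isomorphism whenever \(K\) is abelian;
\item \(\HH_2(K\times Y)\cong\HH_2K\oplus\HH_2Y\oplus(K\otimes Y)\), naturally in
\(K\in\Ab(\X)\) and \(Y\in\X\);
\item if \(1\leq d\leq c\) and \([K,B^d]=0\), then the morphism \(\chi\) of
Theorem~\ref{relative} factors through the cosmash product in
\(\Nil_{c+d}(\X)\), giving a natural exact sequence
\[
  K\diamond_{c+d}B\diamond_{c+d}\cdots\diamond_{c+d}B\to\HH_2^cB\to\HH_2^cA\text{.}
\]
\end{enumerate}
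The equivalence of \textnormal{(ii)} and \textnormal{(iii)} does not need
projectives.
\end{theorem}

The proof is a count of polynomial degrees in a generic situation, which we
set up first.

\subsection{The generic filtration}\label{generic}
Let \(Z=X_0+\cdots+X_n\), with its idempotents \(e_0\), \dots, \(e_n\). Let
\(N_0=\Ker(e_0)\) be the normal closure of \(X_0\), and put
\[
  N_{j+1}=[N_j,Z]\text{,}\qquad Q_j=N_j/N_{j+1}\text{.}
\]
The \(N_j\) are stable and normal, and the \(Q_j\) are abelian. By
Lemma~\ref{joins}(3), \(N_j=[X_0,{}_jZ]\) for \(j\geq1\), and \(Q_0\) is a quotient
of \(X_0\).

An abelian object \(Q\) with commuting idempotents \(e_0\), \dots, \(e_n\) splits
as a sum of objects \(Q_I\), for \(I\subseteq\{0,\dots,n\}\), where \(e_i\) acts
on \(Q_I\) as \(0\) if \(i\in I\) and as \(1\) otherwise. We say that \(Q\) has
\defn{degree \(\leq r\)} if \(Q_I=0\) for \(|I|>r\). This property passes to
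equivariant quotients, and it implies \(\cre(Q)=0\) if \(r\leq n\). The objects
\(Q_0\) and \(\ab(Z)=\bigoplus_i\ab(X_i)\) have degree \(\leq1\).

\begin{lemma}\label{degree}
In the situation of~\ref{generic}, with \(n\geq 1\):
\begin{enumerate}
\item if \(Q\) has degree \(\leq r\), then \(Q\otimes Z\), with the idempotents
\(e_i\otimes e_i\), has degree \(\leq r+1\);
\item if \(\cre(Q_j)=0\) for all \(j<n\) and all choices of the \(X_i\), then
\([K,X^n]=[K,{}_nX]\) for all \(K\leq X\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By~\ref{bilinear}, \(Q\otimes Z\) is the sum of the objects
\(Q_I\otimes\ab(X_j)\). On such a summand, \(e_i\otimes e_i\) is \(0\) if
\(i\in I\cup\{j\}\) and \(1\) otherwise.

(2) We have \(\cre(Z)\leq N_0\). If \(\cre(Z)\leq N_j\) with \(j<n\), then its image
in \(Q_j\) lies in \(\cre(Q_j)=0\), so \(\cre(Z)\leq N_{j+1}\). Hence
\(X_0\diamond\cdots\diamond X_n\leq[X_0,{}_nZ]\). Now take \(X_0=K\) and
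\(X_i=X\) for \(i\geq1\), and pass to direct images along \(Z\to X\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) \(\Rightarrow\) (ii). Take \(n=2\) in~\ref{generic}, and consider the central
extension \(f\colon B=Z/N_1\to Z/N_0\), whose kernel is \(Q_0\). The \(e_i\) induce
endomorphisms of this extension. By naturality, \(\Ker(\HH_2f)\) is an
equivariant quotient of \(Q_0\otimes B\), hence of \(Q_0\otimes Z\). So it has
degree \(\leq2\) and its cross part vanishes. Since \(f\circ e_0=f\), we have
\(\cre(\HH_2B)\leq\Ker(\HH_2f)\), and therefore \(\cre(\HH_2B)=0\).

The sequence~\eqref{five} of the extension \(N_1\to Z\to B\) contains an
equivariant morphism \(\HH_2B\to Q_1\). It is a regular epimorphism because
\(N_1\leq\gamma_2Z\). Thus \(\cre(Q_1)=0\). Also \(\cre(Q_0)=0\), so
Lemma~\ref{degree}(2) gives \G.

(ii) \(\Rightarrow\) (iii). The canonical regular epimorphism
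\(N_j\diamond Z\to N_{j+1}\) sends the kernel of
\(N_j\diamond Z\to N_j\otimes Z\) into \([N_j,Z,Z]\), which equals \(N_{j+2}\)
by \G. It thus induces \(N_j\otimes Z\to Q_{j+1}\). This morphism vanishes on
\(N_{j+1}\otimes Z\), because \([N_{j+1},Z]=N_{j+2}\). As \(\otimes\) preserves
cokernels, we obtain an equivariant regular epimorphism
\(Q_j\otimes Z\to Q_{j+1}\). By induction, \(Q_j\) has degree \(\leq j+1\). Hence
\(\cre(Q_j)=0\) for \(j<n\), and Lemma~\ref{degree}(2) applies. The converse
implication is trivial.

(iii) \(\Rightarrow\) (iv). In \(Z=K+Y\) we have \([K,K]=0\), so \([K,Z]=[K,Y]\) by
(C3) and (C2). Then
\[
  N_{K,Y}\leq[K,Z,Z]=[[K,Z],Z]=[K\diamond Y,Z]\leq N_{K,Y}\text{.}
\]

(iv) \(\Rightarrow\) (v). This is Proposition~\ref{kunneth}.

(v) \(\Rightarrow\) (i). Taking cross parts gives a natural isomorphism
\(K\boxtimes Y\cong K\otimes Y\). Apply Theorem~\ref{six}.

(iii) \(\Rightarrow\) (vi). Put \(m=c+d\). With \(P\), \(R\) and \(L\) as in the proof
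of Theorem~\ref{relative}, let \(Z=L+P+\cdots+P\) and let \(N\) be the normal
closure of the summand \(L\). By~\ref{nilcosmash} and Lemma~\ref{exact}, the
kernel of
\[
  K\diamond B\diamond\cdots\diamond B\to K\diamond_mB\diamond_m\cdots\diamond_mB
\]
is the image of \(\cre(\gamma_{m+1}Z)\). So we must show that~\eqref{lifted}
kills this subobject. By Lemma~\ref{joins}(4) it lies in
\(N\meet\gamma_{m+1}Z=[N,Z^m]\), whose image in \(P\) is \([L,P^m]\). As
\([K,B^d]=0\) means \([L,P^d]\leq R\), condition (iii) gives
\[
  [L,P^{c+d}]=[[L,P^d],P^c]\leq[R,P^c]\text{.}
\]

(vi) \(\Rightarrow\) (i). Take \(c=d=1\).
\end{proof}

For \(d=c\), part (vi) applies to all \(c\)-central extensions and yields a Ganea
term in \(\Nil_{2c}(\X)\).

\begin{example}[The class \(c+d\) is optimal]
Let \(F\) be a free group of rank \(r\), let \(K=B=F/\gamma_{d+1}F\) and let \(A=0\).
For \(d\leq c\) we have \(\HH_2^cB=\gamma_{c+1}F/\gamma_{c+d+1}F\). By Witt's
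formula, its Hirsch length is asymptotic to \(r^{c+d}/(c+d)\) as \(r\to\infty\).
The group \(K\diamond_mB\diamond_m\cdots\diamond_mB\) is a subgroup of an
\(m\)-nilpotent group on \((c+1)r\) generators, so its Hirsch length is
\(O(r^m)\). If \(m<c+d\) and \(r\) is large, it admits no surjective homomorphism
to \(\HH_2^cB\).
\end{example}

\section{Comparison with algebraic coherence}\label{S4}

\subsection{Algebraically coherent categories}\label{AC}
Let \(G\flat X\) be the kernel of the retraction \(G+X\to G\). By
\cite[Theorem~3.18]{CGV}, \(\X\) is algebraically coherent if and only if
\begin{equation}\label{flat}
  G\flat(X+Y)=(G\flat X)\join(G\flat Y)\qquad\text{in }G+X+Y
\end{equation}
for all \(G\), \(X\) and \(Y\). In that case the Three Subobjects Lemma
\cite[Theorem~7.1]{CGV} holds: for normal subobjects \(K\), \(L\) and \(M\),
\begin{equation}\label{TSL}
  [K,L,M]=[[K,L],M]\join[[M,K],L]\text{.}
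\end{equation}
This implies \G. Under algebraic coherence, the higher-order version
of~\eqref{TSL} in~\cite{SV} likewise implies Theorem~\ref{main}(iii).

We now go in the opposite direction. The closest precedent we know is
in~\cite{GMV}, where algebraic coherence of a variety of non-associative
algebras over an infinite field is characterised by identities of degree
three. The next lemma plays the role of those identities.

\begin{lemma}\label{jacobi}
If \(\X\) satisfies \G, then for all subobjects \(U\), \(V\), \(G\leq Z\),
\[
  [U,V,G]\leq[[U,G],V]\join[[V,G],U]\join[U,V,G,Z]\text{.}
\]
\end{lemma}
\begin{proof}
By (C1) we may assume that \(Z=U+V+G\). Write \(W\) for the left hand side and
\(D\) for the right hand side. Then \([W,Z]\leq D\leq W\), so \(D\) is normal. Put
\(J=[U,G]\join[V,G]\join D\).

Substitute \(U\join V\join G\) for \(Z\) and expand \([J,Z]\) and \([[G,Z],Z]\) by
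(C3). Both become joins of nested commutators in the letters \(U\), \(V\) and
\(G\), each of which contains the letter \(G\). By (C2), such a term lies in
\(G\), \([U,G]\) or \([V,G]\) when its set of letters is \(\{G\}\), \(\{U,G\}\) or
\(\{V,G\}\), respectively. The first case does not occur in \([J,Z]\). A term
containing all three letters either has at least four occurrences of letters,
and then lies in \([U,V,G,Z]\), or is one of \([[U,G],V]\) and \([[V,G],U]\).
Therefore
\[
  [J,Z]\leq J\qquad\text{and}\qquad[[G,Z],Z]\leq J\join G\text{.}
\]
By Theorem~\ref{main}(iii), \(W\leq[G,Z,Z]\leq J\join G\). The retraction
\(Z\to G\) kills \(W\) and the normal subobject \(J\), so \(W\leq J\) by
Lemma~\ref{joins}(1).

Since \([[U,G],[V,G]]\leq D\), rule (C4) gives a regular epimorphism
\[
  (U\diamond G)\times(V\diamond G)\to J/D\text{.}
\]
The two retractions which kill \(V\) and \(U\) induce a morphism
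\(\rho\colon J/D\to(U+G)\times(V+G)\). The composite of the displayed morphism
with \(\rho\) is the product of the two inclusions, which is monic. Hence
\(\rho\) is monic. It kills \(W/D\), so \(W=D\).
\end{proof}

\begin{proposition}\label{approx}
Suppose that \(\X\) satisfies \G. Let \(Z=G+X+Y\), and let \(N\) and \(S\) be the
left and the right hand side of~\eqref{flat}. Then
\(N=S\join(N\meet\gamma_nZ)\) for all \(n\geq1\).
\end{proposition}
\begin{proof}
Write \(\gamma_n=\gamma_nZ\). By (C2) and (C3), for \(U_i\leq\gamma_p\) and
\(V\leq\gamma_q\),
\begin{equation}\label{graded}
  [U_1\join\cdots\join U_r\join\gamma_{p+1},V]\leq
  [U_1,V]\join\cdots\join[U_r,V]\join\gamma_{p+q+1}\text{.}
\end{equation}
We define \emph{monomials} recursively. The subobjects \([X,{}_iG]\) and
\([Y,{}_iG]\), for \(i\geq0\), are monomials of weight \(i+1\). If \(v\) and \(w\) are
monomials of weights \(p\) and \(q\), then \([v,w]\) is one of weight \(p+q\). Let
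\(S_n\) be the join of the finitely many monomials of weight \(n\). Then
\(S_n\leq S\meet\gamma_n\), and~\eqref{graded} gives
\begin{equation}\label{SS}
  [S_p,S_q]\leq S_{p+q}\join\gamma_{p+q+1}\text{.}
\end{equation}

We prove by induction on \(n\) that
\begin{equation}\label{SG}
  [S_n,G]\leq S_{n+1}\join\gamma_{n+2}\text{.}
\end{equation}
By~\eqref{graded} it suffices to treat \([u,G]\) for a monomial \(u\) of weight
\(n\). If \(u\) is of the first kind, then \([u,G]\) is a monomial. Otherwise
\(u=[v,w]\) with weights \(p+q=n\), and Lemma~\ref{jacobi} gives
\[
  [u,G]\leq[v,w,G]\leq[[v,G],w]\join[[w,G],v]\join\gamma_{n+2}\text{.}
\]
By induction, \([v,G]\leq S_{p+1}\join\gamma_{p+2}\) and
\([w,G]\leq S_{q+1}\join\gamma_{q+2}\). Now~\eqref{graded} and~\eqref{SS}
yield~\eqref{SG}.

Put \(N^{(n)}=N\meet\gamma_n\). By Lemma~\ref{joins}(4) and
Theorem~\ref{main}(iii), \(N^{(n+1)}=[N^{(n)},Z]\). We claim that
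\(N^{(n)}\leq S_n\join\gamma_{n+1}\). For \(n=1\) this is Lemma~\ref{joins}(3),
since \(N\) is the normal closure of \(S_1=X\join Y\). If it holds for \(n\), then
\(Z=S_1\join G\) and~\eqref{graded}--\eqref{SG} give
\[
  N^{(n+1)}\leq[S_n,S_1]\join[S_n,G]\join\gamma_{n+2}\leq S_{n+1}\join\gamma_{n+2}\text{.}
\]
By Lemma~\ref{joins}(2), \(N^{(n)}=S_n\join N^{(n+1)}\) for all \(n\), and the
result follows.
\end{proof}

\begin{theorem}\label{coherence}
Let \(\X\) be a semi-abelian category in which every object is nilpotent, or the
category of algebras over a reduced symmetric operad in modules over a
commutative ring. Then \(\X\) satisfies \G\ if and only if it is algebraically
coherent.

In any semi-abelian category satisfying \G, all nilpotent cores are
algebraically coherent.
\end{theorem}
\begin{proof}
By~\ref{AC} we only need to deduce~\eqref{flat} from \G. If \(Z=G+X+Y\) is
nilpotent, this is Proposition~\ref{approx} for large \(n\). Commutators in
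\(\Nil_n(\X)\) agree with those in \(\X\) by \cite[Lemma~3.5]{DHV}, so
\(\Nil_n(\X)\) inherits \G. This proves the last statement.

For algebras over an operad, we may assume that \(G\), \(X\) and \(Y\) are free,
because \(\flat\) preserves regular epimorphisms by Lemma~\ref{exact}. Then
\(Z=\bigoplus_{n\geq1}Z_n\) is graded by arity, and \(N\) and \(S\) are graded
subalgebras. The \(n\)-fold cosmash product of \(Z\) is spanned by operations
involving a generator from each of the \(n\) copies. So \(\gamma_nZ\) lies in the
ideal \(Z_{\geq n}\). By Proposition~\ref{approx}, \(N\subseteq S+Z_{\geq n}\) for
all \(n\). Comparing homogeneous components gives \(N=S\).
\end{proof}

\begin{example}[Condition \G\ without algebraic coherence]\label{separating}
Let \(\V\) be the semi-abelian variety of groups with an additional binary
operation \(t\) satisfying
\[
  t(x,y)=[x,t(x,y)]\text{,}\qquad\text{where }[a,b]=aba^{-1}b^{-1}\text{.}
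\]
Note that \(t(1,y)=1\), that \(t\) takes values in the derived subgroup \(Y'\) of
any \(Y\in\V\), and that \(t\) is trivial on a nilpotent group. Hence
\(\Nil_2(\V)=\Nil_2(\Gp)\) and \(\ab(Y)=Y/Y'\). By \cite[5.1]{DHV},
\(K\otimes Y=K\otimes_\Z(Y/Y')\) for \(K\) abelian.

Let \(K\) be abelian, and let \(E=(K+Y)/[K\diamond Y,K+Y]\). This is a central
extension of \(K\times Y\) by \(M=K\boxtimes Y\), generated by \(K\) and \(Y\). The
group commutator \(K\times Y\to M\) is bimultiplicative, so \(K\) commutes with
\(Y'\). Take elements \(u=may\) and \(u_1=m_1a_1y_1\) of \(E\), with \(m\),
\(m_1\in M\), \(a\), \(a_1\in K\) and \(y\), \(y_1\in Y\), and put
\(s=t(y,y_1)\in Y'\). Projecting to \(K\times Y\) shows that \(t(u,u_1)\in Ms\).
Therefore
\[
  t(u,u_1)=[u,t(u,u_1)]=[ay,s]=a[y,s]a^{-1}[a,s]=s\text{.}
\]
So the subgroup generated by \(K\) and \(Y\) is closed under \(t\), and equals
\(E\). It follows that \(M\) is generated by the elements \([a,y]\). We obtain a
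natural surjection \(K\otimes Y\to K\boxtimes Y\). By Theorems~\ref{six}
and~\ref{main}, \(\V\) satisfies \G.

Now let \(X\) be the symmetric group on three letters, with a transposition \(g\)
and a \(3\)-cycle \(r\). Put \(t(g,r)=r\), and let all other values of \(t\) be
\(1\). Then \(X\in\V\), and \(L=\langle r\rangle\) is an abelian normal subobject.
The term
\[
  w(x,y,z)=t(z,xy)\,t(z,y)^{-1}\,t(z,1)\,t(z,x)^{-1}
\]
equals \(1\) in \(\V\) as soon as one of its variables does, while \(w(r,r,g)=r\).
Thus \([L,L,X]\neq0\), whereas \([[L,L],X]\join[[X,L],L]=0\). So~\eqref{TSL} fails,
and \(\V\) is not algebraically coherent.
\end{example}

\section{A ten-term exact sequence}\label{S5}

In this section \(\X\) is any semi-abelian category with enough projectives.
Eckmann and Hilton~\cite{EH} use the fibration over an Eilenberg--Mac~Lane
space which classifies a central extension. We replace it by a bar complex of
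presheaves on the projective objects.

\subsection{Homology as a derived functor}\label{derived}
Every object \(X\) has a simplicial resolution \(P_\bullet\to X\): the \(P_n\) are
projective, and \(\X(Q,P_\bullet)\to\X(Q,X)\) is a weak equivalence for each
projective \(Q\) \cite[II.4]{Quillen}. As usual, \(\HH_{q+1}X\) is the \(q\)-th
homology of \(\ab(P_\bullet)\). In a variety this is comonadic homology. We
rewrite it in the manner of Andr\'e~\cite{Andre}.

Choose a universe in which \(\X\) is small. The ind-completion \(\mathcal{A}\) of
\(\Ab(\X)\) is a Grothendieck category, in which \(\Ab(\X)\) is a full subcategory
closed under kernels, cokernels and extensions \cite[Section~8.6]{KS}. Let
\(\mathcal{M}\) be the category of presheaves of abelian groups on the
projective objects of \(\X\). Write \(\Z[X]\) for the presheaf sending \(Q\) to the
free abelian group on \(\X(Q,X)\). The \(\Z[P]\), for \(P\) projective, are
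projective generators of \(\mathcal{M}\), and there is a cocontinuous additive
functor \(T\colon\mathcal{M}\to\mathcal{A}\) with \(T\Z[P]=\ab(P)\), naturally in
\(P\).

Let \(T_n\) be its left hyper-derived functors on non-negatively graded
complexes. They invert quasi-isomorphisms, send short exact sequences to long
exact ones, and come with a spectral sequence
\begin{equation}\label{ss}
  E^1_{p,q}=T_q(C_p)\Longrightarrow T_{p+q}(C)\text{.}
\end{equation}
In particular, the \(T_n(C)\) lie in \(\Ab(\X)\) if all \(T_q(C_p)\) do. As
\(\Z[P_\bullet]\) is a projective resolution of \(\Z[X]\), we have
\(T_q\Z[X]=\HH_{q+1}X\).

The next lemma is known for comonadic homology~\cite{EV2,CE}. We include a
proof in the present generality.

\begin{lemma}
The object \(T_1\Z[X]\) is naturally isomorphic to the object \(\HH_2X\)
of~\ref{hopf}.
\end{lemma}
\begin{proof}
Let \(C_\bullet\) be the \v{C}ech nerve of a presentation \(P\to X\) with kernel
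\(R\). Then \(\Z[C_\bullet]\to\Z[X]\) is a quasi-isomorphism. Since \(C_0=P\) is
projective and \(T_0\Z[-]=\ab\), the spectral sequence~\eqref{ss} identifies
\(T_1\Z[X]\) with the first homology of \(\ab(C_\bullet)\).

By protomodularity, \(C_2\) is the join of the images of \(s_0\) and \(s_1\). The
differential \(\partial\) of \(\ab(C_\bullet)\) satisfies \(\partial s_0=s_0d_1\) and
\(\partial s_1=s_0d_0\), so the boundaries in degree one are \(s_0(\ab(P))\). The
quotient of \(\ab(C_1)\) by these is \(\Ker(\ab(d_1))\). By
Lemmas~\ref{exact} and~\ref{joins}(4) this is \(N/[N,C_1]\), where
\(N=\Ker(d_1)\), and \(d_0\) identifies it with \(R/[R,P]\). So the first homology
is the kernel of \(R/[R,P]\to\ab(P)\), which is \((R\meet[P,P])/[R,P]\).
\end{proof}

\subsection{Cross-effects of homology}
Let \(I_X\) be the kernel of the split epimorphism \(\Z[X]\to\Z[0]=\Z\). Since
\(\Z[-]\) turns products into tensor products, the direct summand
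\(\cre(\Z[X_1\times\cdots\times X_n])\) is the tensor product of the \(I_{X_i}\).
Hence, for \(n\geq1\),
\begin{equation}\label{cross}
  T_q(I_{X_1}\otimes_\Z\cdots\otimes_\Z I_{X_n})=\HH_{q+1}(X_1|\cdots|X_n)\text{,}
\end{equation}
where the right hand side denotes
\(\cre(\HH_{q+1}(X_1\times\cdots\times X_n))\). For \(n=1\) this is
\(\HH_{q+1}X_1\), because \(T_q\Z=0\) for all \(q\). For \(q=0\) and \(n\geq2\) it
vanishes, because \(\ab\) preserves finite products.

\subsection{The bar complex}
If \(K\) is abelian, then \(\Z[K]\) is a presheaf of group rings. For a
\(\Z[K]\)-module \(U\), let \(\BC(U)\) be the normalised bar complex. Its term of
degree \(p\) is the tensor product over \(\Z\) of \(p\) copies of \(I_K\) with \(U\),
and
\[
  d(x_1\otimes\cdots\otimes x_{p+1})=\sum_{i=1}^p(-1)^{i-1}
  x_1\otimes\cdots\otimes x_ix_{i+1}\otimes\cdots\otimes x_{p+1}
\]
for \(x_1\), \dots, \(x_p\in I_K\) and \(x_{p+1}\in U\). At a projective \(Q\), it
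computes the homology of the group \(\X(Q,K)\) with coefficients in \(U(Q)\). The
functor \(\BC\) is exact, since the values of \(I_K\) are free abelian groups. We
define
\[
  \Gamma(K)=T_3\BC(\Z)\text{.}
\]
For groups, this is the fourth homology of the Eilenberg--Mac~Lane space of type
\((K,2)\), which is Whitehead's quadratic functor~\cite{EM}.

Given a central extension~\eqref{ext}, the morphism \(\mu\colon K\times B\to B\)
makes \(\Z[B]\) and \(I_B\) into \(\Z[K]\)-modules. Applying \(T_1\) to the
differential \(\BC(I_B)_2\to\BC(I_B)_1\), we obtain
\[
  \HH_2({+}\times1_B)-\HH_2(1_K\times\mu)\colon
  \HH_2(K|K|B)\to\HH_2(K|B)\cong K\boxtimes B\text{,}
\]
where \(+\) is the addition of \(K\). Its cokernel is the \defn{balanced product}
\(K\boxtimes_KB\).

\begin{theorem}\label{ten}
In a semi-abelian category with enough projectives, any central
extension~\eqref{ext} induces a natural morphism
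\(\sigma\colon\Gamma(K)\to K\boxtimes_KB\), a natural quotient
\(\overline{\HH}_3B\) of \(\HH_3B\), and a natural exact sequence in \(\Ab(\X)\)
\begin{multline*}
  \HH_4A\to\Ker(\sigma)\to\overline{\HH}_3B\to\HH_3A\to\Coker(\sigma)\\
  \to\HH_2B\to\HH_2A\to K\to\HH_1B\to\HH_1A\to0\text{.}
\end{multline*}
The morphisms \(\overline{\HH}_3B\to\HH_3A\) and \(\Coker(\sigma)\to\HH_2B\) are
induced by \(\HH_3f\) and \(\chi\).
\end{theorem}
\begin{proof}
By the Short Five Lemma, \((\mu,\pi_B)\colon K\times B\to B\times_AB\) is an
isomorphism. So for \(Q\) projective, the group \(\X(Q,K)\) acts freely on
\(\X(Q,B)\), with orbit set \(\X(Q,A)\). Therefore \(\BC(\Z[B])\to\Z[A]\) is a
quasi-isomorphism.

Put \(F=\BC(I_B)\), view \(I_B\) as its subcomplex concentrated in degree zero,
and consider the short exact sequences
\[
  0\to F\to\BC(\Z[B])\to\BC(\Z)\to0
  \qquad\text{and}\qquad
  0\to I_B\to F\to M\to0\text{.}
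\]
By~\eqref{ss} and~\eqref{cross}, the values of the \(T_n\) on all these complexes
lie in \(\Ab(\X)\).

In the spectral sequence of \(\BC(\Z)\) we have \(E^1_{0,2}=E^1_{2,0}=0\).
By~\eqref{pontryagin}, the differential \(E^1_{2,1}\to E^1_{1,1}\) is the morphism
\(\chi\colon K\boxtimes K\to\HH_2K\) of the central extension \(K\to0\). It is an
epimorphism by Theorem~\ref{six}. Hence \(T_2\BC(\Z)=0\), and the first short exact
sequence yields an exact sequence
\begin{equation}\label{first}
  \HH_4A\to\Gamma(K)\xrightarrow{\ \partial\ }T_2F\to\HH_3A\to0\text{.}
\end{equation}

In the spectral sequence of \(M\) we have \(E^1_{p,q}=0\) if \(p=0\) or \(q=0\). Hence
\(T_2M=E^2_{1,1}=K\boxtimes_KB\). The second short exact sequence yields an exact
sequence
\begin{equation}\label{second}
  T_3M\to\HH_3B\to T_2F\xrightarrow{\ j\ }K\boxtimes_KB\to\HH_2B\text{.}
\end{equation}
Up to sign, its last morphism is induced by the differential \(F_1\to F_0\), which
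is a restriction of \(\Z[\mu]\). By~\eqref{pontryagin} it is thus induced by \(\chi\).
So Theorem~\ref{six} gives \(\Coker(j)\cong\Ker(\HH_2f)\).

Put \(\overline{\HH}_3B=\Coker(T_3M\to\HH_3B)\cong\Ker(j)\) and
\(\sigma=j\circ\partial\). The kernel--cokernel sequence of this composite is
\[
  0\to\Ker(\partial)\to\Ker(\sigma)\to\Ker(j)\to\Coker(\partial)
  \to\Coker(\sigma)\to\Coker(j)\to0\text{.}
\]
By~\eqref{first}, \(\Ker(\partial)\) is a quotient of \(\HH_4A\) and
\(\Coker(\partial)\cong\HH_3A\). Splicing with~\eqref{five} gives the sequence in
the statement. Finally, the composite \(I_B\to F\to\Z[A]\) is the restriction of
\(\Z[f]\), which identifies the morphism \(\overline{\HH}_3B\to\HH_3A\).
\end{proof}

\begin{corollary}
Suppose that \(\X\) satisfies \G, for instance that it is algebraically coherent.
Then \(K\boxtimes_KB=K\otimes B\), and \(\overline{\HH}_3B\) is the cokernel of
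\(\HH_3\mu\colon\HH_3(K|B)\to\HH_3B\). Moreover, \(\sigma\) is a composite
\[
  \Gamma(K)\xrightarrow{\ \sigma_K\ }K\otimes K\xrightarrow{\ 1\otimes k\ }K\otimes B\text{,}
\]
where \(\sigma_K\) is natural in \(K\) and has cokernel \(\HH_2K\).
\end{corollary}
\begin{proof}
By Proposition~\ref{kunneth} and Theorem~\ref{main}(iv), \(\HH_2(K|K|B)\) is the
cross part of \((K\times K)\otimes B\), which vanishes by additivity. This gives the
first claim. It also shows that \(E^1_{2,1}=0\) in the spectral sequence of \(M\), so
that \(T_3M\) is a quotient of \(E^1_{1,2}=\HH_3(K|B)\). The second claim follows.

Let \(\sigma_K\) be the morphism \(\sigma\) of the central extension \(K\to0\).
Naturality with respect to the morphism \((1_K,k,0)\) from this extension
to~\eqref{ext} gives the factorisation. Theorem~\ref{ten} with \(A=0\) gives
\(\Coker(\sigma_K)\cong\HH_2K\).
\end{proof}

\section{Further questions and remarks}\label{S6}

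\subsection{Other Birkhoff subcategories}
With enough projectives, a Ganea term depending only on the objects \(K\) and \(B\)
exists for every Birkhoff subcategory, if we allow it to involve the Baer
invariant \(\Lambda\) of~\ref{hopf}. Let \(F(K,B)\) be the kernel of
\(\Lambda\langle0,1\rangle\colon\Lambda(K+B)\to\Lambda B\). We claim that if
\(V_1f=0\), then \(\Lambda\langle k,1\rangle\) maps \(F(K,B)\) onto the kernel of the
morphism which \(f\) induces on relative second homology.

Take \(p\colon P\to B\) and \(L\) as in the proof of Theorem~\ref{relative}. Since
\(p(V_1(f\circ p))\leq V_1f=0\), the kernel in question is \(V_1(f\circ p)/V_1p\).
Choose a presentation \(Q\to L\), and let \(l\colon Q\to P\) be the induced morphism.
Then \(Q+P\to K+B\) is a presentation, and
\((\langle l,1\rangle,\langle0,1\rangle)\colon Q+P\to P\times_AP\) is a regular
epimorphism by protomodularity. The functor \(V\) preserves regular epimorphisms. By
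Lemma~\ref{exact}, the kernel of \(V\langle0,1\rangle\colon V(Q+P)\to VP\) therefore
maps onto \(F(K,B)\), and \(\langle l,1\rangle\) maps it onto \(V_1(f\circ p)\). This
proves the claim. It would be useful to know for which subcategories this term can
be replaced by one as explicit as that of Theorem~\ref{relative}.

\subsection{Limits and colimits do not suffice beyond six terms}\label{nonintrinsic}
The object \(K\boxtimes B\) is built from finite limits and colimits. No term \(W\)
making \(\HH_3A\to W\to\HH_2B\to\HH_2A\) exact can be built from the extension in
this way, uniformly in \(\X\).

Indeed, for \(A=0\) we would have \(W\cong\HH_2K\). Consider the variety of
non-unitary commutative associative \(\mathbb{F}_2\)-algebras, and its subvariety
defined by \(x^2=0\). The subvariety is closed under limits and colimits, because
squaring is an algebra endomorphism. So any construction of this kind gives the
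same result in both. Let \(K\) be one-dimensional with zero multiplication. In the
larger variety, \(\HH_2K=(x^2)/(x^3)\neq0\). In the smaller one \(K\) is free, so
\(\HH_2K=0\).

\subsection{The K\"unneth formula}
The introduction of~\cite{DHV} asks whether semi-abelian homology satisfies a
K\"unneth formula in which the bilinear product and its first derived functor
replace the tensor and torsion products. In degree two, Proposition~\ref{kunneth}
gives the formula which always holds. Theorem~\ref{main} says when it takes the
expected form for products with an abelian factor.

In degree three the expected formula, with the derived functor taken in
\(\Ab(\X)\), fails even under algebraic coherence. The homology of a non-unitary
associative algebra over a field is computed by its bar
complex~\cite[Section~3]{Quillen2}. So if \(X\) has zero multiplication, then
\(\dim\HH_nX=(\dim X)^n\). For \(X\) and \(Y\) one-dimensional with zero
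multiplication, \(\HH_3(X|Y)\) thus has dimension \(6\). On abelian objects the
bilinear product is a sum of two copies of the ordinary tensor product
\cite[5.4]{DHV}. It is therefore exact, and
\((\HH_1X\otimes\HH_2Y)\oplus(\HH_2X\otimes\HH_1Y)\) has dimension \(4\). We leave open
the question of which semi-abelian categories satisfy the formula in all degrees.

\end{document}
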